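\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Hikami's conjecture to all orders]{Bailey pairs, Euler summation, and a conjecture of Hikami to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hikami conjectured, and Lovejoy and Sarma proved, that the radial limits of certain false theta multisums are values of truncated sums. We first show that the whole asymptotic expansion at every root of unity is given by explicit Euler means of truncated sums, and that this remains true when the linear terms and the shifts in the multisum are chosen arbitrarily. It follows that these series define elements of the Habiro ring once a single integer is inverted. We then prove the same formula for Bailey pairs of false theta type at every root of unity where their terms are finite, and we show that it fails if the quadratic form in the multisum is also allowed to be arbitrary.
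\end{abstract}

\maketitle

\section{Introduction}

Our first aim is to extend a conjecture of Hikami \cite{Hik}, now a theorem of Lovejoy and Sarma \cite{LS}, from radial limits to complete asymptotic expansions, and from false theta functions to a much larger family of multisums. We write
\[
(x)_n=(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j),\qquad \qbin{n}{k}=\frac{(q)_n}{(q)_k(q)_{n-k}},
\]
the latter being $0$ unless $0\le k\le n$. Fix $m\ge2$, integers $c_1,\dots,c_{m-1}$, and nonnegative integers $d_1,\dots,d_{m-2}$. For $0<|q|<1$ put
\begin{equation}\label{Fdef}
F(q)=\sum_{n_1,\dots,n_{m-1}\ge0}(-1)^{n_{m-1}}q^{\binom{n_{m-1}+1}{2}+n_1^2+\cdots+n_{m-2}^2+c_1n_1+\cdots+c_{m-1}n_{m-1}}\prod_{i=1}^{m-2}\qbin{n_{i+1}+d_i}{n_i}.
\end{equation}
The terms with $n_{m-1}=n$ add up to a Laurent polynomial $s_n(q)$. The truncations of $F$ are
\begin{equation}\label{Ydef}
Y_K(q)=s_0(q)+\cdots+s_{K-1}(q),\qquad Y_0(q)=0.
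\end{equation}

Hikami's series $F_m^{(a)}$, where $0\le a\le m-2$, is the case in which $d_i=\delta_{i,a}$, $c_i=1$ for $a<i\le m-2$, and the other $c_i$ are $0$. He proved that it is a false theta function,
\begin{equation}\label{false}
F_m^{(a)}(q)=\sum_{k\ge0}q^{mk^2+(m-a-1)k}\bigl(1-q^{(a+1)(2k+1)}\bigr).
\end{equation}
The function called $\widetilde\Phi_m^{(a)}$ in \cite{Hik,LS} is $mq^{(m-a-1)^2/4m}F_m^{(a)}(q)$. In our notation the main result of \cite{LS} reads as follows.

\begin{theorem}[Lovejoy--Sarma]\label{LSthm}
If $F=F_m^{(a)}$ and $q$ tends radially to a primitive $N$th root of unity $\zeta$, then $mF(q)\to Y_N(\zeta)$.
\end{theorem}

The truncation needs a comment. In the arXiv versions of \cite{Hik} and \cite{LS}, every index is restricted to $n_i\le N-1$. For $a\ge1$ this omits the terms of $Y_N$ with $n_a=N$ and $n_{a+1}=\cdots=n_{m-1}=N-1$. At $q=\zeta$ such a term equals $1$ if $n_1\le\cdots\le n_a$ all lie in $\{0,N\}$, and it vanishes otherwise. The printed sum is therefore $Y_N(\zeta)-a$. The truncation \eqref{Ydef} is the one produced by the Bailey pair in \cite{LS}, and it is the one for which the theorem holds.

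The false theta function \eqref{false} has a complete asymptotic expansion at each root of unity, classically written in terms of $L$-values \cite{Hik,LZ}. Theorem \ref{LSthm} recovers only the constant term from the multisum. The later results of Dousse and Lovejoy \cite{DL} and of Lovejoy, Osburn and Storzer \cite{LOS} likewise concern values at roots of unity. To reach the higher terms, we define for $\mu>0$ and $L\ge0$
\begin{equation}\label{Edef}
E_L(q)=\frac1{\mu^L}\sum_{\ell=0}^L\binom L\ell(\mu-1)^{L-\ell}\,Y_{\ell N}(q).
\end{equation}
These are the Euler means \cite[Chapter VIII]{Har} of the sequence $Y_0,Y_N,Y_{2N},\dots$. Our main result is the following.

\begin{theorem}\label{main}
Let $F$ be any of the series \eqref{Fdef}, let $\zeta$ be a primitive $N$th root of unity, and take $\mu=m$. Let $q=\zeta e^{-t}$, where $t\to0$ in a sector $|\arg t|\le\theta<\pi/2$. Then for every $r\ge0$,
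\begin{equation}\label{maineq}
F(q)=E_{2r+1}(q)+O(t^{r+1}).
\end{equation}
The index $2r+1$ cannot be replaced by $2r$ unless $Y_N(\zeta)=0$, since
\begin{equation}\label{sharp}
F(q)-E_{2r}(q)=\frac{Y_N(\zeta)}{m}\,\frac{(2r)!}{r!}\left(-\frac{(m-1)(4m-5)N^2}{12m}\,t\right)^{r}+O(t^{r+1}).
\end{equation}
\end{theorem}

As $E_1=Y_N/m$, Theorem \ref{LSthm} is the case $r=0$, $F=F_m^{(a)}$. For general $c_i$ and $d_i$ we have no identity like \eqref{false}, and even the existence of the limit is part of the assertion. For instance, at $\zeta=1$ we find
\[
\sum_{n,k\ge0}(-1)^nq^{\binom{n+1}2+k^2}\qbin nk=\frac{12Y_1+6Y_2+Y_3}{27}+O(t^2)=\frac13+\frac{2t}{27}+O(t^2).
\]

The expansions at different roots of unity fit together arithmetically. For a subring $R$ of $\mathbb Q$, the Habiro ring \cite{Hab} is $\mathcal H_R=\varprojlim R[q]/((q)_K)$. Its elements are the sums $\sum_{K\ge0}(q)_Kf_K$ with $f_K\in R[q^{\pm1}]$, and they have a Taylor series at each root of unity. We say that $F$ is \emph{represented in} $\mathcal H_R$ if its asymptotic expansions at all roots of unity are the Taylor series of one element of $\mathcal H_R$. For $R=\Z$ this is a strange identity in the sense of Zagier \cite{Zag}. Guerzhoy, Kent and Rolen \cite{GKR} asked which partial theta functions satisfy such identities.

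\begin{theorem}\label{habiro}
Every series \eqref{Fdef} is represented in $\mathcal H_{\Z[1/m]}$, by a sum $\sum_{K\ge0}(q)_Kf_K(q)$ which also converges to $F(q)$ for $0<|q|<1$. The coefficient of $(q-\zeta)^r$ in the expansion of $F$ at $\zeta$ lies in $m^{-2r-1}\Z[\zeta]$. Hikami's series $F_m^{(a)}$ is represented in $\mathcal H_R$ if and only if $(a+1)/m\in R$.
\end{theorem}

Our second aim is to see how far \eqref{maineq} extends. Theorem \ref{falsethm} proves it for Bailey pairs of false theta type, assuming only that the truncations are finite at $\zeta$. This includes, to all orders, the three further families of \cite{LS}. On the other hand, Theorem \ref{counter} shows that $n_1^2+\cdots+n_{m-2}^2$ cannot be replaced in \eqref{Fdef} by an arbitrary positive definite integral form in $n_1,\dots,n_{m-1}$.

We follow \cite{LS} in using Bailey pairs, but we evaluate neither side of \eqref{maineq}. Instead we use the fact that near a root of unity the inverse Bailey transform behaves like Borel's transform $(s_\ell)\mapsto e^{-U}\sum s_\ell U^\ell/\ell!$. This gives an estimate which turns the vanishing of the individual terms of a series into the vanishing of its sum. We also use a higher order form of the $q$-Lucas theorem. The ordinary $q$-Lucas theorem is applied to radial asymptotics by Guo and Zudilin \cite{GZ}, and higher order expansions of $q$-factorials are used to construct elements of Habiro rings in \cite{GSWZ,GW}.

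Theorems \ref{main} and \ref{habiro} are proved in Sections 2 and 3. Section 4 contains the further examples and the counterexample, and Section 5 some closing remarks.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}
Fix $\zeta$, $N$ and $\theta$, put $q=\zeta e^{-t}$, and let
\[
\Omega=\{t:\ 0<|t|\le 1/2,\ |\arg t|\le\theta\}.
\]
On $\Omega$ we have $e^{-1}\le|q|<1$ and $1-|q|\asymp|t|$. The terms of our sequences are meromorphic functions of $t\in\mathbb C$ with no poles in $\Omega$. The letter $C$ denotes a positive constant which may change from line to line.

Sequences $(\alpha_n,\beta_n)$ form a Bailey pair relative to $(q,q)$ when
\[
\beta_n=\sum_{k=0}^n\frac{\alpha_k}{(q)_{n-k}(q^2)_{n+k}},\quad\text{or equivalently}\quad
\alpha_k=\frac{1-q^{2k+1}}{1-q}\sum_{n=0}^k\frac{(-1)^{k-n}q^{\binom{k-n}2}(q)_{k+n}}{(q)_{k-n}}\beta_n .
\]
By Bailey's lemma, another such pair is then given by
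\begin{equation}\label{step}
\alpha_n'=q^{n^2+n}\alpha_n,\qquad (q)_n\beta_n'=\sum_{k=0}^nq^{k^2+k}\qbin nk(q)_k\beta_k .
\end{equation}
For these facts see \cite{And} or \cite[Sections 2 and 3]{Lov}. We normalize a Bailey pair by
\[
s_n=(-1)^nq^{\binom{n+1}2}(q)_n\beta_n,\qquad u_k=(-1)^kq^{\binom{k+1}2}\frac{1-q}{1-q^{2k+1}}\,\alpha_k .
\]
Every sequence $s=(s_n)$ arises from exactly one pair, and the two defining relations become
\begin{gather}
s_n=\sum_{k=0}^n(-1)^{n-k}q^{\binom{n+1}2-\binom{k+1}2}\frac{(q)_n}{(q)_{n-k}(q)_{n+k+1}}\,(1-q^{2k+1})u_k,\label{sfromu}\\
u_k=\sum_{n\ge0}\Lambda_{k,n}s_n,\qquad\text{where}\quad \Lambda_{k,n}=q^{k(k-n)}\frac{(q^{k-n+1})_{2n}}{(q)_n}.\label{ufroms}
\end{gather}
Note that $\Lambda_{k,n}=0$ for $n>k$. Given $s$ and $\mu>0$, define $Y_K$ and $E_L$ by \eqref{Ydef} and \eqref{Edef}, and set
\[
s_n^{(L)}=\sum_{\ell=0}^L\binom L\ell(\mu-1)^{L-\ell}s_{n+\ell N}.
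\]
We shall deduce Theorem \ref{main} from the following criterion.

\begin{theorem}\label{criterion}
Let $\mu>0$, and suppose that for some $C,\delta,\eta>0$ the following hold.
\begin{itemize}
\item[(A)] $|u_k|\le C|t|^{-C}|q|^{\delta k^2}$ for all $k\ge0$ and $t\in\Omega$.
\item[(B)] Each $s_n$ is holomorphic and satisfies $|s_n|\le C^{n+1}$ on the disk $|t|\le\eta/(n+1)$.
\item[(C)] For all $L,n\ge0$, the function $s_n^{(L)}$ vanishes to order at least $\lceil L/2\rceil$ at $t=0$.
\end{itemize}
Then for every $L\ge0$ we have $\sum_{n\ge0}s_n=E_L+O(t^{\lceil L/2\rceil})$ as $t\to0$ in $\Omega$.
\end{theorem}

We call $s$ \emph{tempered} if (A) holds for some $C$ and $\delta$. Our first lemma is a standard identity \cite[Lemma 3.1]{LS}, for which we check convergence.

\begin{lemma}\label{sumlemma}
If $s$ is tempered and $t\in\Omega$, then $\sum_{n\ge0}s_n=\sum_{k\ge0}(1-q^{2k+1})u_k$, and both series converge absolutely.
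\end{lemma}

\begin{proof}
Sum \eqref{sfromu} over $n$ and put $n=k+j$. For fixed $q$ the quotient of $q$-factorials is bounded, so the double series converges absolutely. By the ${}_1\phi_1$ summation \cite[(II.5)]{GR}, the coefficient of $(1-q^{2k+1})u_k$ is
\[
\frac{(q)_k}{(q)_{2k+1}}\sum_{j\ge0}\frac{(-1)^jq^{\binom j2+(k+1)j}(q^{k+1})_j}{(q)_j(q^{2k+2})_j}=\frac{(q)_k}{(q)_{2k+1}}\,\frac{(q^{k+1})_\infty}{(q^{2k+2})_\infty}=1.\qedhere
\]
\end{proof}

The identities in the next proof are variants of the Bailey lattice \cite{AAB} and of the lemmas in \cite[Section 3]{Lov}.

\begin{lemma}\label{closure}
If $(s_n)$ is tempered, then so are $(q^ns_n)$, $(q^{-n}s_n)$, $(s_{n+1})$, and the sequence attached to the pair \eqref{step}.
\end{lemma}

\begin{proof}
The last case is clear. For the others, note that a bound of the form (A) survives, with new $C$ and $\delta$, when $k$ is shifted by one and when the $k$th term is multiplied by $k+1$, by $q^{-k}$, or by $1/(1\pm q^j)$ with $j\ge1$. This follows from $|q|\ge e^{-1}$, $k+1\le C|t|^{-1}|q|^{-k}$ and $|1\pm q^j|\ge1-|q|$. Directly from \eqref{ufroms} we have
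\begin{align}
(q^n-q^k)\Lambda_{k,n}&=q^{2k-1}(1-q^{k+n})\Lambda_{k-1,n}\qquad(k\ge1),\label{rel1}\\
(1-q^{n+1})\Lambda_{k,n+1}&=(q^{-k}-q^{-n})(1-q^{k+n+1})\Lambda_{k,n}.\label{rel2}
\end{align}

Let $u^+$ correspond to $(q^ns_n)$. Then $u_0^+=u_0$, and \eqref{rel1} gives
\[
u_k^++q^{3k-1}u_{k-1}^+=q^ku_k+q^{2k-1}u_{k-1}\qquad(k\ge1).
\]
Suppose that one of $u,u^+$ satisfies (A), and call the other $y$. Then $|y_0|\le z_0$ and $|y_k|\le|q|^{k-1}|y_{k-1}|+z_k$, where $z_k=C|t|^{-C}|q|^{\delta\binom k2}$ for some $C$ and some $0<\delta\le1$. Hence
\[
|y_k|\le\sum_{j=0}^k|q|^{\binom k2-\binom j2}z_j\le(k+1)z_k,
\]
so $y$ satisfies (A). This settles the first two cases.

For the shift, put $v_0=0$ and $v_k=(u_k-q^{2k-1}u_{k-1})/(1+q^k)$ for $k\ge1$. We have $\Lambda_{k,0}=q^{2k-1}\Lambda_{k-1,0}$, while \eqref{rel1} and \eqref{rel2} give
\[
\Lambda_{k,n+1}-q^{2k-1}\Lambda_{k-1,n+1}=(1+q^k)(q^{-k}-q^{-n})\Lambda_{k,n}.
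\]
Thus $v_k=\sum_n(q^{-k}-q^{-n})\Lambda_{k,n}s_{n+1}$ for all $k\ge0$. Replacing $k$ by $k+1$ and using \eqref{rel1} again, we obtain $v_{k+1}=\sum_n(q^{k-n}-q^{2k+1})\Lambda_{k,n}s_{n+1}$. Therefore
\[
\sum_{n\ge0}\Lambda_{k,n}s_{n+1}=\frac{q^kv_k+v_{k+1}}{1-q^{2k+1}},
\]
and the right side satisfies (A).
\end{proof}

Finally, we record how $q$-factorials behave near $\zeta$. Since $\prod_{j=1}^{N-1}(1-\zeta^j)=N$, for $0\le\sigma<N$ we may write
\begin{equation}\label{block}
\prod_{j=1}^N\bigl(1-\zeta^{\sigma+j}e^{-x-jt}\bigr)=N\bigl(x+(N-\sigma)t\bigr)e^{\psi_\sigma(x,t)},
\end{equation}
where $\psi_\sigma$ is holomorphic near $(0,0)$ and vanishes there. Hence for $0\le\rho<N$ and $(\ell+1)|t|$ less than a small constant,
\begin{equation}\label{factorial}
(q)_{\ell N+\rho}=(N^2t)^\ell\,\ell!\,G_\rho(\ell),\qquad G_\rho(\ell)=\prod_{h=0}^{\ell-1}e^{\psi_0(hNt,t)}\prod_{j=1}^\rho\bigl(1-\zeta^je^{-(\ell N+j)t}\bigr).
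\end{equation}
In this range $|G_\rho(\ell)|^{\pm1}\le C^{\ell+1}$.

\subsection{Proof of the criterion}
Write $s_n=\sum_{i\ge0}s_{n,i}t^i$. Condition (C) with $L=2i+1$ shows that $(d/dU+\mu-1)^{2i+1}$ annihilates $\sum_\ell s_{\ell N+\rho,i}U^\ell/\ell!$. So (C) implies
\begin{itemize}
\item[(C$'$)] For all $i\ge0$ and $0\le\rho<N$, the series $\sum_{\ell\ge0}s_{\ell N+\rho,i}U^\ell/\ell!$ equals $e^{(1-\mu)U}$ times a polynomial in $U$.
\end{itemize}
The main step is the following estimate.

\begin{proposition}\label{apriori}
If $\mu>0$ and $s$ satisfies {\rm(A)}, {\rm(B)} and {\rm(C$'$)}, then $\sum_{n\ge0}s_n=O(t^{-1})$ as $t\to0$ in $\Omega$.
\end{proposition}

\begin{proof}
Put $U=k^2t$. We claim that there are $\eta_0,C_0>0$ and polynomials $\Pi_{\sigma,j}$ such that for each $J\ge1$,
\begin{equation}\label{claim}
u_k=e^{-\mu U}\sum_{j<J}\Pi_{\sigma,j}(U)k^{-j}+O_J\bigl(e^{C_0|U|}k^{-J}\bigr)
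\end{equation}
whenever $k\ge1$, $k\equiv\sigma\pmod N$ and $0<k|t|\le\eta_0$. Here $\eta_0$ and $C_0$ do not depend on $J$.

Let $n=\ell N+\rho$ with $0\le\rho,\sigma<N$, and put $\varepsilon=1/k$, so that $t=U\varepsilon^2$ and $kt=U\varepsilon$. The numerator in $\Lambda_{k,n}$ is $\prod_{-n<j\le n}(1-q^{k+j})$. We cut the range $-\ell N<j\le\ell N$ into $2\ell$ blocks of length $N$ and apply \eqref{block} to each, and we apply \eqref{factorial} to the denominator. This gives
\begin{equation}\label{kernel}
\Lambda_{k,n}=e^{-U}\frac{U^\ell}{\ell!}H_n(U,\varepsilon),
\end{equation}
where
\[
H_n(U,\varepsilon)=\frac{\zeta^{\sigma(\sigma-\rho)}e^{nU\varepsilon}}{G_\rho(\ell)}\prod_{h=-\ell}^{\ell-1}\Bigl[\bigl(1+(hN+N-\sigma)\varepsilon\bigr)e^{\psi_\sigma(U\varepsilon+hNt,\,t)}\Bigr]\prod_j\bigl(1-\zeta^{\sigma+j}e^{-U\varepsilon-jt}\bigr).
\]
The last product runs over the $2\rho$ integers $j$ with $\ell N<j\le n$ or $-n<j\le-\ell N$.

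Now fix $U$, regard $\varepsilon$ as a complex variable, and let $t$ stand for $U\varepsilon^2$ in $H_n$. On the disk
\[
|\varepsilon|\le r_n:=\min\Bigl(\frac2{n+1},\frac{\eta_0}{|U|}\Bigr)
\]
we have $|U\varepsilon|\le\eta_0$ and $(n+1)|t|\le2\eta_0$. If $\eta_0$ is small enough, it follows from (B) that
\[
f_n(\varepsilon)=H_n(U,\varepsilon)\,s_n\big|_{t=U\varepsilon^2}=\sum_{j\ge0}f_{n,j}(U)\varepsilon^j
\]
is holomorphic on this disk and bounded by $C_1^{\ell+1}$, with $C_1$ independent of $n$ and $U$. If $n<2k$ then $1/k\le r_n$, so \eqref{kernel} is valid and Schwarz's lemma bounds the Taylor remainder of $f_n$ at $1/k$. If $n\ge2k$ then $\Lambda_{k,n}=0$ and $kr_n<1$, and Cauchy's inequality bounds the Taylor polynomial. In both cases
\[
\Bigl|\Lambda_{k,n}s_n-e^{-U}\frac{U^\ell}{\ell!}\sum_{j<J}f_{n,j}(U)k^{-j}\Bigr|\le e^{|U|}\frac{|U|^\ell}{\ell!}\,(J+1)\,C_1^{\ell+1}(kr_n)^{-J}.
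\]
Since $r_n^{-J}=O_J(e^{\ell+|U|})$, the sum of the right side over $n$ is $O_J(e^{C_0|U|}k^{-J})$ with $C_0=2+eC_1$.

It remains to identify the main terms. The logarithm of each factor indexed by $h$, in $H_n$ or in $G_\rho(\ell)$, is a power series in $\varepsilon$ without constant term whose coefficients are polynomials in $h$ and $U$. Summing over $h$ and exponentiating, we see that for fixed $\rho$ and $\sigma$ every Taylor coefficient of $H_n$ in $\varepsilon$ is a polynomial in $\ell$ and $U$. So $f_{n,j}(U)$ is a combination of the $s_{n,i}$ with $2i\le j$, with such polynomials as coefficients. Multiplication by $\ell$ acts on the series in (C$'$) as $U\,d/dU$. Hence $\sum_\ell f_{\ell N+\rho,j}(U)U^\ell/\ell!$ is $e^{(1-\mu)U}$ times a polynomial, and \eqref{claim} follows.

Now let $t\in\Omega$ be small. We have $|q|^{k^2}\le e^{-|U|\cos\theta}$, so by (A) we can fix $A$ so large that the terms with $|U|>A\log(1/|t|)$ contribute $O(1)$ to $\sum|u_k|$. The remaining $k\ge1$ satisfy $k|t|\le\eta_0$, and we apply \eqref{claim} with $J\ge2AC_0$. The main term is bounded, because $\mu>0$ and $|\arg U|\le\theta$. The error term is bounded if $|U|\le1$. If $|U|>1$, then $k>|t|^{-1/2}$ and the error is $O(|t|^{J/2-AC_0})=O(1)$. Also $u_0=s_0$ is bounded. There are $O(|t|^{-1})$ remaining terms, so Lemma \ref{sumlemma} finishes the proof.
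\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $F=\sum s_n$ and $\kappa=\lceil L/2\rceil$. Since $\sum_ns_{n+\ell N}=F-Y_{\ell N}$, we have
\begin{equation}\label{tail}
\sum_{n\ge0}s_n^{(L)}=\mu^L(F-E_L).
\end{equation}
Together with $s_n^{(L+1)}=s_{n+N}^{(L)}+(\mu-1)s_n^{(L)}$ and (C), this gives
\begin{equation}\label{diff}
E_{L+1}-E_L=\mu^{-L-1}\sum_{\rho=0}^{N-1}s_\rho^{(L)}=O(t^\kappa).
\end{equation}
The sequence $t^{-\kappa}s^{(L)}$ is tempered by Lemma \ref{closure}. It satisfies (B), with new constants, by (C) and the maximum principle. It satisfies (C$'$) because its generating series are obtained from those of $s$ by applying $(d/dU+\mu-1)^L$. So Proposition \ref{apriori} and \eqref{tail} give $F-E_L=O(t^{\kappa-1})$. Replacing $L$ by $L+2$ we get $F-E_{L+2}=O(t^\kappa)$, and $E_{L+2}-E_L=O(t^\kappa)$ by \eqref{diff}.
\end{proof}

\subsection{Application to the multisum}
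The terms of \eqref{Fdef} are $s_n=(-1)^nq^{\binom{n+1}2}b_n$, where $(b_n)$ is obtained from the constant sequence $1$ by finitely many of the operations
\begin{equation}\label{ops}
b_n\mapsto q^{\pm n}b_n,\qquad b_n\mapsto b_{n+1},\qquad b_n\mapsto\sum_{k=0}^nq^{k^2+k}\qbin nkb_k,
\end{equation}
the third being used exactly $m-2$ times. To verify (C) we follow the Taylor coefficients through these operations.

Let $\mathcal P$ be the ring of formal series $P=\sum_{j\ge0}P_jt^j$ in which $P_j\in\mathbb C[\ell,h]$ has total degree at most $2j$. Let $P^*$ be obtained by keeping only the terms of degree $2j$ in each $P_j$. The map $P\mapsto P^*$ is a ring homomorphism, $P^*$ does not change when $\ell$ or $h$ is translated in $P$, and $P$ is a unit when $P_0\ne0$. We say that a sequence $b$ has \emph{type} $(\lambda,\gamma)$, where $\lambda\neq0$, if for each $0\le\rho<N$ there is a $P_\rho\in\mathcal P$, not involving $h$, with
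\[
b_{\ell N+\rho}=\lambda^\ell P_\rho(\ell)\quad(\ell\ge0),\qquad P_\rho^*=\text{const}\cdot e^{-\gamma N^2\ell^2t}.
\]
The constant is necessarily the value of $b_\rho$ at $q=\zeta$.

\begin{lemma}\label{type}
Let $b$ have type $(\lambda,\gamma)$ with $\lambda>0$. The first two operations in \eqref{ops} preserve the type. The third gives a sequence of type $(\lambda+1,\gamma')$, where
\[
(\lambda+1)^2\gamma'=\lambda^2\gamma+\lambda^2+\lambda/2 .
\]
The sequence $(-1)^nq^{\binom{n+1}2}b_n$ has type $(-\lambda,\gamma+\frac12)$.
\end{lemma}

\begin{proof}
The first assertion is immediate. The last holds because $(-1)^n\zeta^{\binom{n+1}2}$ changes sign when $n$ increases by $N$.

For the third operation, note that
\[
\frac{\partial\psi_0}{\partial x}(0,0)=-\frac12+\sum_{j=1}^{N-1}\frac{\zeta^j}{1-\zeta^j}=-\frac N2 .
\]
The coefficient of $t^j$ in $\sum_{h<\ell}\psi_0(hNt,t)$ is a polynomial in $\ell$ of degree at most $j+1$, with leading term $-N^2\ell^2/4$ when $j=1$. So $G_\rho$ is a unit of $\mathcal P$ and $G_\rho^*=\text{const}\cdot e^{-N^2\ell^2t/4}$. For $0\le h\le\ell$ and $0\le\rho,\sigma<N$, equation \eqref{factorial} gives
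\[
\qbin{\ell N+\rho}{hN+\sigma}=\binom\ell h\frac{G_\rho(\ell)}{G_\sigma(h)}\times
\begin{cases}
1/G_{\rho-\sigma}(\ell-h),&\text{if $\sigma\le\rho$},\\
N^2t(\ell-h)/G_{N+\rho-\sigma}(\ell-h-1),&\text{if $\sigma>\rho$}.
\end{cases}
\]
Since $(t(\ell-h))^*=0$, summing over $\sigma$ shows that the new sequence $b'$ satisfies
\[
b'_{\ell N+\rho}=\sum_{h=0}^\ell\binom\ell h\lambda^hV_\rho(\ell,h),\qquad V_\rho\in\mathcal P,\qquad V_\rho^*=\text{const}\cdot e^{-N^2t((\gamma+1)h^2+h(\ell-h)/2)}.
\]
With $p=\lambda/(\lambda+1)$ we have
\[
\sum_{h=0}^\ell\binom\ell h\lambda^h\binom hi=(\lambda+1)^\ell p^i\binom\ell i .
\]
So the sum over $h$ turns a polynomial in $\ell,h$ of degree at most $d$ into $(\lambda+1)^\ell$ times a polynomial in $\ell$ of degree at most $d$, and it acts on the terms of degree $d$ by the substitution $h=p\ell$. Hence $b'$ has type $(\lambda+1,\gamma')$ with $\gamma'=(\gamma+1)p^2+p(1-p)/2$, as claimed.
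\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check the hypotheses of Theorem \ref{criterion} with $\mu=m$. The sequence $s_n=\delta_{n,0}$ has $u_k=q^{k^2}$, so it is tempered, and \eqref{step} turns it into the sequence with $b_n=1$. By Lemma \ref{closure}, each operation in \eqref{ops} keeps $(-1)^nq^{\binom{n+1}2}b_n$ tempered, the second one replacing $s_n$ by $-q^{-n-1}s_{n+1}$. This proves (A). The Laurent polynomial $s_n$ has exponents of size $O((n+1)^2)$, and the absolute values of its coefficients sum to at most $C^{n+1}$. This proves (B).

The constant sequence has type $(1,0)$. By Lemma \ref{type}, $s$ has type $(1-m,\gamma)$, where
\[
\gamma=\frac12+\frac1{(m-1)^2}\sum_{\lambda=1}^{m-2}\Bigl(\lambda^2+\frac\lambda2\Bigr)=\frac{m(4m-5)}{12(m-1)} .
\]
Writing $s_{\ell N+\rho}=(1-m)^\ell P_\rho(\ell)$ and letting $\Delta$ be the forward difference in $\ell$, we have
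\[
s^{(L)}_{\ell N+\rho}=(1-m)^{\ell+L}\Delta^LP_\rho(\ell).
\]
The operator $\Delta^L$ kills the coefficient of $t^j$ when $2j<L$. This proves (C), and \eqref{maineq} follows. For $L=2r$ the same formula gives
\[
s_\rho^{(2r)}=(m-1)^{2r}\,s_\rho(\zeta)\,\frac{(2r)!}{r!}(-\gamma N^2t)^r+O(t^{r+1}).
\]
Inserting this in \eqref{diff} and using \eqref{maineq} yields \eqref{sharp}.
\end{proof}

\section{Proof of Theorem \ref{habiro}}

The assertion about the coefficients follows from \eqref{maineq}, because $m^{2r+1}E_{2r+1}\in\Z[q^{\pm1}]$.

To construct an element of the Habiro ring we combine the Euler means for all $N$. Define a linear map $p\mapsto\langle p\rangle$ on polynomials in $z$ by $\langle z^n\rangle=Y_n(q)$. Then
\[
\bigl\langle(z-1)z^n(z^N+m-1)^L\bigr\rangle=s_n^{(L)}.
\]
Suppose that $p$ and $\tilde p$ are divisible by $(z^N+m-1)^L$ and that $p(1)=\tilde p(1)$. Their difference is divisible by $(z-1)(z^N+m-1)^L$. So by (C), $\langle p\rangle-\langle\tilde p\rangle$ vanishes to order at least $L/2$ at every primitive $N$th root of unity. Now put
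\[
p_K(z)=\prod_{j=1}^K\Bigl(\frac{z^j+m-1}m\Bigr)^{2\lfloor K/j\rfloor},\qquad Z_K=\langle p_K\rangle\in\Z[1/m][q^{\pm1}],
\]
so that $Z_0=0$. Take $L=2\lfloor K/N\rfloor$, and compare $p_K$ first with $p_{K+1}$ and then with $m^{-L}(z^N+m-1)^L$, whose image is $E_L$. Using Theorem \ref{main}, we find that at each primitive $N$th root of unity
\begin{equation}\label{ZK}
Z_{K+1}-Z_K=O(t^{\lfloor K/N\rfloor}),\qquad F-Z_K=O(t^{\lfloor K/N\rfloor}).
\end{equation}
The polynomial $(q)_K$ has leading coefficient $\pm1$ and vanishes there to order exactly $\lfloor K/N\rfloor$. Hence $f_K=(Z_{K+1}-Z_K)/(q)_K$ lies in $\Z[1/m][q^{\pm1}]$. The partial sums of $\sum(q)_Kf_K$ are the $Z_K$, so by \eqref{ZK} this element represents $F$.

The coefficients of $p_K$ are nonnegative and sum to $1$. For fixed $n$ the coefficient of $z^n$ tends to $0$ as $K\to\infty$, since it is at most the sum of the coefficients of $1,z,\dots,z^n$ in $((z+m-1)/m)^{2K}$. As $Y_n(q)\to F(q)$ for $0<|q|<1$, it follows that $Z_K(q)\to F(q)$.

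Finally, let $F=F_m^{(a)}$. Its limit at $q=1$ is $Y_1(1)/m=(a+1)/m$, so this number lies in $R$ if $F$ is represented in $\mathcal H_R$. Conversely, suppose that $(a+1)/m\in R$. Let $g=\gcd(m,a+1)$, $m'=m/g$ and $a'+1=(a+1)/g$. Then $1/m'\in R$ and $0\le a'\le m'-2$, and \eqref{false} gives $F_m^{(a)}(q)=F_{m'}^{(a')}(q^g)$. Since $(q)_K$ divides $(q^g;q^g)_K$, replacing $q$ by $q^g$ in the sum representing $F_{m'}^{(a')}$ gives an element of $\mathcal H_R$ representing $F$.\qed

\section{Further examples}

\subsection{Bailey pairs of false theta type}
Write $\zeta=e^{2\pi iM/N}$, and define rational powers of $q=\zeta e^{-t}$ by $q^x=e^{(2\pi iM/N-t)x}$. Let $\mu>0$ and $\nu\ne0$ be rational, let $\chi:\Z\to\mathbb C$ be periodic, and put
\[
g(k)=\chi(k)q^{\mu k(k+1)-\nu k}=\omega(k)e^{-(\mu k(k+1)-\nu k)t}.
\]
Thus $\omega(k)$ is the value of $g(k)$ at $t=0$, and $\omega$ is periodic. We consider the Bailey pair determined by
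\begin{equation}\label{falsepair}
(1-q)(-1)^kq^{\binom{k+1}2}\alpha_k=(1-q^{2k+1})u_k=g(k)-g(-k-1).
\end{equation}
By \cite[Proposition 4.1]{Lov} with $x=1$, the choice $\chi=1$, $\mu=m$, $\nu=a+1$, where $0\le a\le m-2$, gives the pair whose $s_n$ are the terms of $F_m^{(a)}$. We pass from this case to the general one by polynomial interpolation.

\begin{theorem}\label{falsethm}
For the pair \eqref{falsepair}, all the $s_n$ are finite at $t=0$ if and only if $\omega(k+N)=\omega(k)$ for all $k$. In that case, for every $r\ge0$,
\[
\sum_{n\ge0}s_n=\sum_{k\ge0}\bigl(g(k)-g(-k-1)\bigr)=E_{2r+1}+O(t^{r+1})
\]
as $t\to0$ in $\Omega$. In particular, the radial limit is the value of $Y_N/\mu$ at $t=0$.
\end{theorem}

\begin{proof}
Suppose that no $s_n$ has a pole at $t=0$. Counting the vanishing factors in \eqref{ufroms} shows that $\Lambda_{k,n}=O(t^{\lfloor n/N\rfloor})$, so only the terms with $n<2N$ contribute to $u_k$ modulo $t^2$. For fixed $n$, the function $q^{-k^2}\Lambda_{k,n}$ is a Laurent polynomial in $q^k$ over $\mathbb Q(q)$. Hence the coefficients of $t^0$ and $t^1$ in $e^{\mu k(k+1)t}(1-q^{2k+1})u_k$ are polynomials in $k\ge0$ on each residue class modulo $N$. These coefficients are
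\[
\omega(k)-\omega(-k-1)\qquad\text{and}\qquad\nu\bigl(k\omega(k)+(k+1)\omega(-k-1)\bigr).
\]
So $(2k+1)\omega(k)$ is a polynomial on each class. As $\omega$ is periodic, it must be constant on each class.

Conversely, suppose that $\omega$ has period $N$. Condition (A) is clear, and by Lemma \ref{sumlemma} and Theorem \ref{criterion} it remains to check (B) and (C). Condition (C) is linear in $\omega$, so for it we may assume that $\omega(k)=\zeta^{-jk}$ for some $j$. Keep $\omega$ fixed and regard $\mu$ and $\nu$ as variables. By \eqref{sfromu}, each coefficient of the Laurent expansion of $s_n^{(L)}$ at $t=0$ is a polynomial in $\mu$ and $\nu$. If $\mu$ and $\nu$ are integers with
\[
\mu\equiv0,\quad\nu\equiv j\pmod N,\qquad 1\le\nu<\mu,
\]
then $g(k)=q^{\mu k(k+1)-\nu k}$. The $s_n$ are then the terms of $F_\mu^{(\nu-1)}$, and (C) was proved in Section 2. A polynomial which vanishes at all these pairs $(\mu,\nu)$ is zero. Hence (C) holds for all $\mu$ and $\nu$. The case $L=0$ shows that $s_n$ has no pole at $t=0$.

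For (B), let $\eta$ be small and $|t|=\eta/(n+1)$. If $0\le j\le2n+1$ and $\ell=\lfloor j/N\rfloor$, then $e^{-n-1}\le\ell!/(n+1)^\ell\le2^\ell$, and \eqref{factorial} gives $|(q)_j|^{\pm1}\le C^{n+1}$. All the exponents in \eqref{sfromu} are $O((n+1)^2)$, so $|s_n|\le C^{n+1}$ on this circle. Since $s_n$ has no pole inside the circle, the maximum principle gives (B).
\end{proof}

\subsection{The three families of Lovejoy and Sarma}
Up to normalization, the series $\widetilde\Psi_m$, $\widetilde\Gamma_m$ and $\widetilde\Lambda_m^{(a)}$ of \cite[Section 3]{LS} are obtained by inserting an extra factor into the summand of one of Hikami's multisums. The Bailey pairs recorded there have the form \eqref{falsepair}, in base $q$ for the first series and in base $q^2$ for the others. The data are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{multisum}&\text{extra factor}&g(k)&\mu\\\hline
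F_m^{(0)}(q)&1/(-q;q)_{n_1}&q^{(2m-1)\binom{k+1}2-k}&m-\frac12\\
F_m^{(0)}(q^2)&(q;q^2)_{n_1}/(-q;q)_{2n_1+1}&q^{(2m-2)k(k+1)-k}&m-1\\
F_m^{(a)}(q^2)&1/(-q;q^2)_{n_1+\delta_{a,0}}&q^{(2m-1)k(k+1)-(2a+1)k}&m-\frac12
\end{array}
\]
If $N$ is odd, then $\zeta^2$ also has order $N$, and each $g(k)$ has period $N$ at $q=\zeta$. Theorem \ref{falsethm} therefore gives the following.

\begin{corollary}
Each of these three series, truncated as in \eqref{Ydef}, satisfies \eqref{maineq} with the indicated $\mu$ for all $r\ge0$ and all roots of unity of odd order.
\end{corollary}

The case $r=0$ gives the three theorems of \cite[Section 3]{LS}, and the numerical prefactors in those theorems are the values of $\mu$. As functions, the three series equal $F_{2m-1}^{(1)}(q^{1/2})$, $F_{2m-2}^{(0)}(q)$ and $F_{2m-1}^{(2a)}(q)$ by \eqref{false}. So Theorem \ref{main} supplies their expansions at roots of even order as well.

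\subsection{A counterexample}
In view of Theorem \ref{main}, one might hope that the quadratic part of the exponent could be chosen as freely as the linear part. This is false.

\begin{theorem}\label{counter}
There are an integer $m$ and a positive definite quadratic form $Q$ with integer coefficients such that
\begin{equation}\label{bad}
\sum_{n_1,\dots,n_{m-1}\ge0}(-1)^{n_{m-1}}q^{\binom{n_{m-1}+1}2+Q(n_1,\dots,n_{m-1})}\prod_{i=1}^{m-2}\qbin{n_{i+1}}{n_i}
\end{equation}
is unbounded as $q\to1^-$.
\end{theorem}

\begin{proof}
Let $D=10^8$, $B=\lceil D\log(2eD)\rceil$ and $m-1=4D$. With $k_1=n_1$ and $k_i=n_i-n_{i-1}$, put
\[
Q=B\sum_ik_i^2-\sum_{i<j}k_ik_j .
\]
This is positive definite, since $B>2D$. The product of $q$-binomial coefficients is $(q)_{n_{m-1}}/\prod_i(q)_{k_i}$. Using Euler's identity in the form $(q)_n=\sum_{j\ge0}q^{j(n+1)}(q^{j+1})_\infty$, we see that \eqref{bad} equals
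\begin{equation}\label{squares}
\sum_{j\ge0}q^j(q^{j+1})_\infty f(q^j)^{4D},\qquad\text{where}\quad f(x)=\sum_{k\ge0}a_kx^k,\quad a_k=\frac{(-1)^kq^{\binom{k+1}2+Bk^2}}{(q)_k}.
\end{equation}
For $0<q<1$ all the terms of the sum over $j$ are nonnegative, so it suffices to find a large one.

Let $K$ be even, $t=1/(DK)$ and $q=e^{-t}$. From $k!\,t^kq^{\binom{k+1}2}\le(q)_k\le(kt)^k$ we get
\[
|a_k|\le\bigl(eDe^{-B/D}\bigr)^k\le2^{-k}\quad(k>K),\qquad |a_{K/2}|\ge\bigl(2De^{-(B+1)/(2D)}\bigr)^{K/2}\ge(D/2)^{K/4}.
\]
Consider the polynomial
\[
W(y)=\prod_{\substack{0\le j\le K\\ j\ne K/2}}\bigl(y-e^{-j/K}\bigr)=\sum_{i=0}^Kw_iy^i .
\]
It satisfies $\sum|w_i|\le2^K$ and $|W|\le1$ on $[0,1]$. Moreover $|W(e^{-1/2})|\ge((K/2)!)^2/(eK)^K\ge(2e^2)^{-K}$. Since $(D/2)^{1/4}>10e^2$, we obtain
\[
\Bigl|\sum_{i=0}^Kw_if(q^{Di})\Bigr|=\Bigl|\sum_{k\ge0}a_kW(e^{-k/K})\Bigr|\ge5^K-1\ge4^K .
\]
So $|f(q^j)|\ge2^K$ for some $j\le DK$. For this $j$ we have $q^j\ge e^{-1}$ and $(q^{j+1})_\infty\ge(q)_\infty\ge e^{-\pi^2/(6t)}$. Hence \eqref{squares} is at least $\exp\bigl(DK(4\log2-\pi^2/6)-1\bigr)$, which tends to infinity with $K$.
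\end{proof}

\section{Concluding Remarks}

Hikami \cite{Hik} showed that the $N$th Kashaev invariant of the torus link $T(2,2m)$ is $NY_N(e^{2\pi i/N})$, where $F=F_m^{(0)}$. By Theorem \ref{habiro}, these invariants divided by $N$ are the values of a single element of $\mathcal H_{\Z[1/m]}$. The integer which must be inverted is the linking number. This may be compared with the inversion of the order of the first homology group in the unified invariants of rational homology spheres \cite{BBL}. Theorem \ref{habiro} also gives congruences. If $\xi$ is a root of unity whose order is a power of a prime not dividing $m$, then the radial limits of \eqref{Fdef} at $\zeta$ and at $\zeta\xi$ are congruent modulo $1-\xi$ in $\Z[1/m,\zeta,\xi]$, since both are values of $Z_K$ for large $K$.

We leave two questions open. The first is to determine the forms $Q$ for which \eqref{bad} satisfies \eqref{maineq}. The second is whether Theorem \ref{main} holds at $\zeta=1$ for all real $c_i$. In that setting our proofs of (B) and (C) still apply, but Lemma \ref{closure} gives (A) only when the $c_i$ are integers.

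\end{document}
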